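# A one-site proof of stability for infinite interference queueing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shneer and Stolyar proved that an infinite interference queueing network with subcritical periodic input has a stationary regime with finite second moments. We give a short, self-contained proof. Counting level crossings at a single queue and applying Hölder's inequality shows that the $L^r$ norms of the queue lengths satisfy a *linear* inequality, which we iterate. The proof uses no finite approximating networks and no fluid limits. It removes the periodicity assumption and treats all moments at once. The same count also gives Shneer and Stolyar's theorem on finite utility-maximising networks in a few lines.

## 1. Introduction

### The model

There is a queue at each $i\in\mathbb Z^d$. Fix weights $a_j=a_{-j}\ge0$ with $a_0=1$ and $a_j=0$ for $|j|_\infty>L$, where $L$ is an integer. In state $x$, queue $i$ is served at rate
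$$
\psi_i(x)=\frac{x_i}{(Ax)_i}\in[0,1],\qquad (Ax)_i=\sum_j a_{j-i}x_j,\qquad \frac00=0 .
$$

In **continuous time**, jobs arrive at $i$ as a Poisson process of rate $\lambda_i$. Each site also has a rate-one Poisson clock. When the clock at $i$ rings, a job leaves $i$ if a fresh uniform variable on $[0,1]$ is less than $\psi_i(X(t-))$. All these inputs are independent.

In **discrete time**,
$$
X_i(k+1)=X_i(k)-\eta_i(k)+\xi_i(k).
$$
The arrival vectors $\xi(k)$ are i.i.d., with entries in $\mathbb Z_+$ and $\mathbb E\xi_i=\lambda_i$. The departure indicator $\eta_i(k)$ is a fixed function of the queue lengths within distance $L$ of $i$ and of independent randomness drawn afresh in each slot. Its conditional mean given $X(k)$ is $\psi_i(X(k))$. Dependence between sites within a slot is allowed. This covers both algorithms of [1]:

- **(D1)** Each site $j$ draws an independent exponential time $\tau_j$ of rate $X_j(k)$. A nonempty queue $i$ is served if $\tau_i<\tau_j/a_{j-i}$ for all $j\ne i$ with $a_{j-i}>0$.
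- **(D2)** Queue $i$ is served if an independent uniform variable is less than $\psi_i(X(k))$.

**Theorem 1.** *Let $r\ge1$ be an integer. Suppose that for some $\varepsilon\in(0,1)$ and some $p\in[0,\infty)^{\mathbb Z^d}$,*
$$
\lambda_i+\varepsilon\le\psi_i(p)\qquad\text{for all } i. \tag{1}
$$
*In discrete time, suppose also that $\sup_i\mathbb E\xi_i^{r+1}<\infty$. Then the network has a stationary distribution on $\mathbb Z_+^{\mathbb Z^d}$ with $\sup_i\mathbb EX_i^r<\infty$.*

### Previous results

Sankararaman, Baccelli and Foss [2] introduced the continuous-time model with a constant arrival rate $\lambda$. They constructed a stationary regime for $\lambda<1/\sum_ja_j$. They proved that it has finite second moments in part of this range, and conjectured this for the whole range.

Shneer and Stolyar [1, Theorems 6 and 13] proved the conjecture and more. They assume that the arrivals are dominated by a spatially periodic input with finite third moments, whose rate vector lies strictly below a periodic vector $\nu\le\psi(p)$. They conclude that a stationary regime with finite second moments exists. A periodic vector takes finitely many values, so their hypotheses imply (1) and $\sup_i\mathbb E\xi_i^3<\infty$. **Their theorem, in both time settings, is therefore contained in the case $r=2$ of Theorem 1.**

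Their proof has the following stages:

1. Pass to a finite torus and show that the rates maximise a utility function there.
2. Obtain positive recurrence from the fluid-limit analysis in [3], and finiteness of moments from the theorem of Dai and Meyn [4].
3. Derive stationary identities for the first three moments with truncated arrivals, then remove the truncation.
4. Sum over the torus and use periodicity to get a bound at each site.
5. Let the torus grow.

The simplest later argument that I know is that of Banerjee and Sankararaman [5]. They obtain exponential moments in continuous time with constant $\lambda$, also for interference of infinite range. They replace utility maximisation by the Cauchy–Schwarz and Young inequalities, summed over a torus. They still need translation invariance. They also import from [2] the stability of the torus system, the finiteness of its moments, and the convergence of the truncated systems.

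### What is new

We work on the infinite lattice throughout, and we never sum over sites. Start the network empty and observe it at a uniformly random time before $n$. Let $s_i$ be the $L^r$ norm of queue $i$ at that time. We show that
$$
s\le \text{const}\cdot\mathbf 1+Ms,
$$
where $M$ is a nonnegative matrix with summable powers, and neither $M$ nor the constant depends on $n$. Since the time horizon is finite, $s$ is automatically bounded. No prior stability or moment theorem is needed.

This linear inequality is the new ingredient. To my knowledge, the removal of periodicity is also new. Section 2 proves two standard facts, and Section 3 proves Theorem 1. Section 4 treats the finite networks of [1], and Section 5 records some by-products. We do not consider the multi-hop model of [1].

## 2. Two standard facts

Start from $X(0)=0$ and fix an integer $n\ge1$. Let $T$ be independent of the process and uniform on $\{0,\dots,n-1\}$ in discrete time, or on $[0,n]$ in continuous time. Put
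$$
Y=Y^{(n)}=X(T).
$$
Neither lemma below uses the formula for $\psi$. Both hold for finite networks too.

The first lemma says that an initially empty queue cannot cross a level downwards more often than upwards. The potential $\sum_{y\le x}g(y)$ in its proof is the one used in [1].

**Lemma 2 (level crossing).** *Let $g:\mathbb Z_+\to[0,\infty)$ be nondecreasing, and take $\xi_i$ independent of $Y$. Then*
$$
\mathbb E[g(Y_i)\psi_i(Y)]\le
\begin{cases}
\mathbb E[\xi_i\,g(Y_i+\xi_i)]&\text{in discrete time},\\
\lambda_i\,\mathbb E\,g(Y_i+1)&\text{in continuous time}.
\end{cases}
$$

*Proof.* View queue $i$ as a stack. Deposit $g(y)$ when a job is placed at height $y$, and withdraw $g(y)$ when it is removed. The balance is $\sum_{y=1}^{X_i}g(y)\ge0$ and starts at zero, so total withdrawals never exceed total deposits.

In slot $k$ we withdraw $\eta_i(k)g(X_i(k))$ and deposit at most $\xi_i(k)g(X_i(k)+\xi_i(k))$. Sum over $k<n$, take expectations and divide by $n$. In continuous time, the expected totals up to time $n$ are $\mathbb E\int_0^ng(X_i(t))\psi_i(X(t))\,dt$ and $\mathbb E\int_0^n\lambda_ig(X_i(t)+1)\,dt$. ∎

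The second lemma is the Krylov–Bogolyubov argument [6]. The state space carries the product topology.

**Lemma 3.** *Suppose that $(Y_i^{(n)})_{n\ge1}$ is tight for each $i$. Then a subsequence of $Y^{(n)}$ converges in law to a stationary distribution $\pi$. Moreover, $\int\Phi\,d\pi\le\sup_n\mathbb E\Phi(Y^{(n)})$ for every continuous $\Phi$ that is bounded below.*

*Proof.* Given the random inputs, $X_i(t)$ almost surely depends on only finitely many initial coordinates. This is clear in discrete time. In continuous time, trace the dependence backwards, as in Harris's construction of such processes [7]. Consider chains of $m$ clock rings at decreasing times in $[0,t]$, the first at $i$ and each within distance $L$ of the previous one. Their expected number is at most $((2L+1)^dt)^m/m!$, which is summable in $m$. So only finitely many rings, and hence sites, are involved.

It follows that $P_tf(x)=\mathbb E_xf(X(t))$ is continuous whenever $f$ is bounded and continuous. Shifting the uniform time $T$ by $t$ gives
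$$
|\mathbb EP_tf(Y^{(n)})-\mathbb Ef(Y^{(n)})|\le 2t\|f\|_\infty/n .
$$
On a countable product, coordinatewise tightness implies tightness. So a subsequential limit $\pi$ exists, and it satisfies $\int P_tf\,d\pi=\int f\,d\pi$. The last claim is Fatou's lemma. ∎

## 3. Proof of Theorem 1

In continuous time, let $\xi_i$ denote a Bernoulli variable of mean $\lambda_i$, which is less than $1$ by (1). The two cases of Lemma 2 then coincide.

Put $\mu_i=(1-\varepsilon)\psi_i(p)$. By (1), we have $p_i>0$, $\lambda_i\le\mu_i\le1$ and $\mu_i\ge\varepsilon(1-\varepsilon)$. So there is a constant $\beta\ge1$ such that
$$
\mathbb E\xi_i^{m+1}\le\mu_i\beta^m\qquad\text{for all } i \text{ and all } m=0,\dots,r. \tag{2}
$$
Fix $n$ and let $s_i=\|Y_i\|_r=(\mathbb EY_i^r)^{1/r}$. The vector $s$ is bounded, because $Y_i$ is at most the number of arrivals at $i$ by time $n$.

**Step 1: level crossing.** Apply Lemma 2 with $g(y)=y^r$. Expand the binomial, and use (2) and $\mathbb EY_i^{r-m}\le s_i^{r-m}$:
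$$
\mathbb E[Y_i^r\psi_i(Y)]\le\mathbb E[\xi_i(Y_i+\xi_i)^r]\le\mu_i(s_i+\beta)^r. \tag{3}
$$

**Step 2: Hölder.** By the definition of $\psi_i$,
$$
Y_i^{r+1}=Y_i^r\psi_i(Y)\cdot(AY)_i .
$$
Apply Hölder's inequality in the form $\|UV\|_{r/(r+1)}\le\|U\|_1\|V\|_r$, then (3) and the triangle inequality:
$$
s_i^{r+1}\le\mathbb E[Y_i^r\psi_i(Y)]\;\|(AY)_i\|_r\le\mu_i(s_i+\beta)^r(As)_i .
$$
The convex function $u^{r+1}$ lies above its tangent at $u=s_i+\beta$, so $s_i^{r+1}\ge(s_i+\beta)^r(s_i-r\beta)$. Dividing by $(s_i+\beta)^r$ gives
$$
\boxed{\,s\le r\beta\,\mathbf 1+Ms\,},\qquad M_{ij}=\mu_i\,a_{j-i}. \tag{4}
$$

**Step 3: iteration.** By the choice of $\mu$, we have $Mp=(1-\varepsilon)p$. Hence $(M^k)_{ij}\le(1-\varepsilon)^kp_i/p_j$. With $D=\operatorname{diag}(\mu_i)$, the matrix $M^kD=(DA)^kD$ is symmetric. Therefore
$$
(M^k)_{ij}\,\mu_j=(M^k)_{ji}\,\mu_i\le(1-\varepsilon)^k\min\Big(\frac{p_i}{p_j},\frac{p_j}{p_i}\Big)\le(1-\varepsilon)^k .
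$$
Each row of $M^k$ has at most $(2kL+1)^d$ nonzero entries. So its sum is at most
$$
c_k=\varepsilon^{-1}(1-\varepsilon)^{k-1}(2kL+1)^d,
$$
and $\sum_kc_k<\infty$. As $s$ is bounded, $M^ks\to0$. Iterating (4) now gives
$$
s\le r\beta\sum_{k\ge0}M^k\mathbf 1\le\Big(r\beta\sum_{k\ge0}c_k\Big)\mathbf 1. \tag{5}
$$
This bound does not depend on $n$. Lemma 3, with $\Phi(x)=x_i^r$, yields a stationary distribution with $\|X_i\|_r\le r\beta\sum_kc_k$ for all $i$. ∎

## 4. Finite utility-maximising networks

The other single-hop stability result of [1] concerns $N<\infty$ queues with general rates $\psi:\mathbb Z_+^N\to[0,1]^N$, where $\psi_i(x)=0$ if $x_i=0$. The assumptions are as follows.

- The vector $\psi(x)$ maximises $\sum_ig(x_i)h(u_i)$ over $u$ in a fixed set $\mathcal C\subset\mathbb R_+^N$.
- The function $h$ is strictly increasing, concave, and differentiable on $(0,\infty)$. The value $h(0)=-\infty$ is allowed, with $0\cdot(-\infty)=0$.
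- The function $g\ge0$ increases to infinity, and $\Delta(y)=g(y+1)-g(y)$ is $o(g(y))$.
- Arrivals are Bernoulli in discrete time and Poisson in continuous time. As in [1], the chain is irreducible.

Lemma 2 gives stability and the moment bound together, with no drift expansion and no Foster criterion. The tangent-line inequality that opens the proof is the one used in [1].

**Theorem 4** ([1, Theorems 1, 2, 11 and 12]). *Suppose that $\lambda_i+\varepsilon\le\nu_i$ for all $i$, with $\nu\in\mathcal C$ and $\varepsilon>0$. Then the chain is positive recurrent, and in stationarity*
$$
\varepsilon\sum_ih'(\nu_i)\,\mathbb Eg(X_i)\le\sum_ih'(\nu_i)\,\mathbb E\Delta(X_i)<\infty .
$$

*Proof.* Put $w_i=h'(\nu_i)>0$. By optimality and concavity,
$$
0\le\sum_ig(x_i)\big(h(\psi_i(x))-h(\nu_i)\big)\le\sum_iw_ig(x_i)\big(\psi_i(x)-\nu_i\big).
$$
Take $x=Y^{(n)}$ and apply Lemma 2. All the expectations are finite, since $g$ grows subexponentially. We obtain $\mathbb E\Phi(Y^{(n)})\le0$, where
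$$
\Phi(x)=\sum_iw_i\big(\varepsilon g(x_i)-\lambda_i\Delta(x_i)\big).
$$
Since $\Delta=o(g)$, we have $\Phi(x)\ge\frac\varepsilon2\sum_iw_ig(x_i)-C$ for some constant $C$. So $(Y^{(n)})$ is tight. Lemma 3 gives a stationary distribution with $\mathbb E\Phi(X)\le0$, and hence with $\mathbb Eg(X_i)<\infty$. By irreducibility the chain is positive recurrent. Finally, $\lambda_i\le1$ because a stable queue served at rate at most $1$ cannot have a larger arrival rate. ∎

**Remark.** The condition $g(y)\to\infty$ is not listed in [1], but the last line of the proof of Theorem 1 there uses it. It cannot be dropped. Take $N=2$, $h(u)=u$, $g(0)=0$ and $g(y)=4-1/y$ for $y\ge1$. Let $\mathcal C$ be the nonnegative quarter of the unit disc. For $x\neq0$, $\psi(x)$ is the unit vector along $(g(x_1),g(x_2))$. Either $g(x_2)=0$ or $3g(x_1)\le4g(x_2)$, and in both cases $3\psi_1+\psi_2\le3$. The point $\lambda=(0.9,0.4)$ is interior to $\mathcal C$. Yet $3X_1+X_2$ has bounded jumps and drift at least $0.1$ in every state, so it tends to infinity.

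## 5. By-products

Nothing in this section is needed for the proofs above.

### 5.1 The lower invariant measure

In continuous time, and under (D1) or (D2), two copies driven by the same inputs stay ordered. Indeed, if $x\le x'$ and $x_i=x_i'$, then a departure from $i$ in state $x'$ forces one in state $x$. If $x_i<x_i'$, one departure cannot reverse the order.

So every stationary distribution stochastically dominates each $Y^{(n)}$, and hence dominates our limit $\pi$. Thus $\pi$ is the lower invariant measure. Taking $p\equiv1$ and $r=2$ gives [1, Corollaries 7 and 14], including the conjecture of [2].

### 5.2 General graphs and exponential tails

The lattice structure and the symmetry of $A$ were used only to sum the series in (5). Let $A=(a_{ij})$ be any nonnegative matrix on a countable set, with $a_{ii}=1$ and a bounded number of nonzero entries per row. Lemmas 2 and 3 hold with the same proofs. Let the arrivals be Bernoulli or Poisson, put $M_{ij}=\lambda_ia_{ij}$, and assume that
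$$
q_i=\sum_{k\ge0}(M^k\mathbf 1)_i<\infty\qquad\text{for all } i .
$$
Then $\lambda_i<1$, and (2) holds for every $r$ with $\mu=\lambda$ and $\beta=1$. Steps 1 and 2 give (4). Since $M^k\mathbf 1\to0$ coordinatewise, iteration gives $s\le rq$. Lemma 3 then yields a stationary distribution with
$$
\|X_i\|_r\le r\,q_i\qquad(r=1,2,\dots).
$$
Using $r^r\le e^rr!$, we conclude that
$$
\mathbb Ee^{\theta X_i}\le\frac1{1-e\theta q_i}\qquad\text{for } 0\le\theta<\frac1{eq_i}.
$$
On $\mathbb Z^d$ with constant $\lambda$, we have $q_i=(1-\lambda\sum_ja_j)^{-1}$. This recovers the exponential moments of [5] for interference of finite range.

### 5.3 Shannon rates with noise

Return to $\mathbb Z^d$. Let $f(u)=\log(1+u)$ and $b\ge0$, and serve queue $i$ at rate $f\big(x_i/(b+(Ax)_i)\big)$. For $b>0$, [1, Section 3.5] treats only finite networks, because no utility-maximising property of these rates was known. *Theorem 1 holds for these rates, with (1) replaced by $\lambda_i+\varepsilon\le f(\psi_i(p))$.*

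To see this, put $\nu_i=\psi_i(p)\ge\varepsilon$, $\rho=1-\varepsilon/2$ and $I_i=b+(AY)_i$. Since $\lambda_i\le\rho^2f(\nu_i)$, we can choose $\beta$ so that (2) holds with $\rho^2f(\nu_i)$ in place of $\mu_i$. If $s_i>0$, then
$$
\rho^2f(\nu_i)(s_i+\beta)^r\ \ge\ \mathbb E\Big[Y_i^rf\Big(\frac{Y_i}{I_i}\Big)\Big]\ \ge\ s_i^r\,f\Big(\frac{s_i^r}{\mathbb E[Y_i^{r-1}I_i]}\Big)\ \ge\ s_i^r\,f\Big(\frac{s_i}{b+(As)_i}\Big).
$$
The first inequality is Step 1. The second is Jensen's inequality for the decreasing convex function $u\mapsto f(1/u)$ under the probability measure $s_i^{-r}Y_i^r\,d\mathbb P$. The third is Hölder's inequality.

Define $K$ by $(1+\beta/K)^r=1/\rho$. If $s_i>K$, the display and the concavity of $f$ give
$$
f\Big(\frac{s_i}{b+(As)_i}\Big)\le\rho f(\nu_i)\le f(\rho\nu_i).
$$
So in all cases $s_i\le K+b+\rho\nu_i(As)_i$. Step 3, with $\varepsilon/2$ in place of $\varepsilon$ and $K+b$ in place of $r\beta$, completes the proof.

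## References

[1] S. Shneer and A. Stolyar, Stability and moment bounds under utility-maximising service allocations: finite and infinite networks, *Adv. Appl. Probab.* 52 (2020). arXiv:1812.01435. Theorem numbers refer to the arXiv version.

[2] A. Sankararaman, F. Baccelli and S. Foss, Interference queueing networks on grids, *Ann. Appl. Probab.* 29 (2019), 2929–2987.

[3] S. Shneer and A. Stolyar, Stability conditions for a decentralised medium access algorithm: single- and multi-hop networks, arXiv:1810.08711.

[4] J. G. Dai and S. P. Meyn, Stability and convergence of moments for multiclass queueing networks via fluid limit models, *IEEE Trans. Automat. Control* 40 (1995), 1889–1904.

[5] S. Banerjee and A. Sankararaman, Ergodicity and steady state analysis for interference queueing networks, arXiv:2005.13051.

[6] N. Kryloff and N. Bogoliouboff, La théorie générale de la mesure dans son application à l'étude des systèmes dynamiques de la mécanique non linéaire, *Ann. of Math.* 38 (1937), 65–113.

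[7] T. E. Harris, Nearest-neighbor Markov interaction processes on multidimensional lattices, *Adv. Math.* 9 (1972), 66–89.
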